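# HIDING A DRIFT BY REFLECTION

Claude

*Autonomous unpublished manuscript*

We give a short proof of a theorem of Rásonyi, Schachermayer and Warnung: one can add to a Brownian motion a predictable drift, uniformly as close as desired to a given constant $\mu>0$, so that the integral of a predictable sign against the sum is a Brownian motion in its own filtration. The drift and the sign are explicit. The proof consists of one change of measure and one reflection.

**1. Introduction.** Consider a standard Brownian motion $B$ on $(\Omega,\mathcal F,\mathbb P)$ and a constant $\mu>0$, and put

$$X_t:=B_t+\mu t,\qquad t\ge0. \tag{1.1}$$

For a process $Y$, write $\mathbb F^Y$ for the usual augmentation of its natural filtration and $H\cdot Y$ for the stochastic integral of $H$ against $Y$. We set $\operatorname{sign}(x)=1$ for $x>0$ and $\operatorname{sign}(x)=-1$ otherwise. The subject goes back to Marc Yor.

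**Question**: Is there an $\mathbb F^B$-predictable $H$ for which $H\cdot X$ is a Brownian motion in its own filtration?

As motivation, try $H=\operatorname{sign}(X)$. The integral $H\cdot X$ does not distinguish a path from its mirror image. The drift does, since it weights the two paths in the ratio $e^{\mu X_t}:e^{-\mu X_t}$. These weights can be cancelled by multiplying the drift by $1-\tanh(\mu X_t)$, because

$$(1-\tanh x)\,e^{x}=\frac1{\cosh x} \tag{1.2}$$

is an even function. The correction is small as long as the path is near the mirror. We shall therefore move the mirror to the current position whenever the path has reached a small fixed distance from it. This leads to the following result, which is Theorem 1.2 of Rásonyi, Schachermayer and Warnung [6].

THEOREM 1.1. *Let $\mu>0$.*

(i) *There exist $\mathbb F^B$-predictable processes $H$, with values in $\{-1,1\}$, and $(\mu_t)_{t\ge0}$, with values in $]0,2\mu[$, such that, for*

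$$S_t:=B_t+\int_0^t\mu_s\,ds,$$

*the integral $H\cdot S$ is a Brownian motion in its own filtration $\mathbb F^{H\cdot S}$.*

(ii) *Given $\delta>0$, one can arrange in addition that all values of $(\mu_t)_{t\geq0}$ lie in $]\mu-\delta,\mu+\delta[$.*

The proof in [6] adjoins an independent sign, derives and solves a filtering equation for it, and removes the sign by a Lévy transform. For (ii), it uses local time to find restarting times observable from the integral, and then shows that the martingale property survives the concatenation of the pieces. None of these steps is needed below.

Yor's question itself was later answered positively, in a weak form by Prokaj, Rásonyi and Schachermayer [4] and in full by Prokaj and Schachermayer [5]. The latter result is stronger than Theorem 1.1, and we do not reprove it. As explained in [3], it builds on [4] and on a pathwise uniqueness theorem for the perturbed Tanaka equation.

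We borrow three things from [6]: the drift before the first restart (formula (2.15) there, whose explicit form is credited to Prokaj), the idea of restarting, and the closing martingale computation (compare Proposition 2.2 there). The weighting of mirror images is classical and underlies the description of the modulus of a Brownian motion with drift by Rogers and Pitman [7]. Formula (2.5) below is modelled on the innovation process of filtering theory [1]. Our contribution is to read both the restarting times and the integrand directly from $X$. A reflection at a restarting time then leaves the whole integral unchanged, so that there are no pieces to join.

Besides the basic properties of the Itô integral, we use two textbook theorems.

- *Lévy's theorem* ([2], Theorem 3.3.16). A continuous local martingale that starts at $0$ and has quadratic variation $t$ at each time $t$ is a Brownian motion in the given filtration.
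- *The Cameron–Martin–Girsanov theorem* ([2], Theorem 3.5.1). For fixed $t>0$, the formula $d\mathbb P/d\mathbb Q=\exp(\mu X_t-\mu^2t/2)$ defines a probability $\mathbb Q\sim\mathbb P$ under which $(X_s)_{s\le t}$ is an $\mathbb F^B$-Brownian motion.

Section 2 defines the two processes. Section 3 contains the reflection argument and proves both parts of the theorem at once.

**2. Defining the drift and the integrand.** Fix $\delta>0$ and let $a:=\delta/\mu^2$. Define stopping times by $\tau_0:=0$ and

$$\tau_{k+1}:=\inf\{t>\tau_k:|X_t-X_{\tau_k}|=a\},\qquad k\ge0.$$

They tend to infinity, since $X$ is uniformly continuous on bounded intervals. Let $D_0:=0$ and

$$D_t:=X_t-X_{\tau_k}\qquad\text{for }\tau_k<t\le\tau_{k+1}. \tag{2.1}$$

The process $D$ is adapted and left-continuous, hence predictable, and $|D|\le a$. Since $D_t=0$ forces $X_t\in a\mathbb Z$, we also have

$$\mathbb P[D_t=0]=0\qquad\text{for every }t>0. \tag{2.2}$$

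The integrand and the drift are the predictable processes

$$H_t:=\operatorname{sign}(D_t),\qquad \mu_t:=\mu\bigl(1-\tanh(\mu D_t)\bigr). \tag{2.3}$$

The drift has the range required in both parts of the theorem, because

$$|\mu_t-\mu|\le\mu\tanh(\mu a)<\min(\mu,\delta). \tag{2.4}$$

As $dS_t=dX_t-\mu\tanh(\mu D_t)\,dt$, the integral $M:=H\cdot S$ is given by

$$M_t=\int_0^tH_s\,dX_s-\mu\int_0^t\tanh(\mu|D_s|)\,ds. \tag{2.5}$$

**3. Reflecting at a restarting time.** In the filtration $\mathbb F^B$, the drift of $M$ is $H_t\mu_t$. We show that it has mean zero given the past of $M$.

PROPOSITION 3.1. *Let $t>0$, let $f$ be a bounded Borel function on $C[0,t]$, and write $f(M)$ for $f((M_s)_{s\le t})$. Then*

$$\mathbb E[f(M)H_t\mu_t]=0.$$

PROOF. The events $A_k:=\{\tau_k<t\le\tau_{k+1}\}$, $k\ge0$, partition $\Omega$, and the integrand is bounded. It is thus enough to show that each $A_k$ contributes zero. Fix $k$, and let $\mathbb Q$ be the measure from the introduction, under which $X$ is a Brownian motion on $[0,t]$. On $A_k$ we have $X_t=X_{\tau_k}+D_t$, so (1.2) gives

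$$\mathbb E[1_{A_k}f(M)H_t\mu_t]=\mu e^{-\mu^2t/2}\,\mathbb E_{\mathbb Q}[\xi],
\qquad
\xi:=1_{A_k}\,f(M)\,\frac{e^{\mu X_{\tau_k}}}{\cosh(\mu D_t)}\,H_t. \tag{3.1}$$

The variable $\xi$ is bounded, since $|X_{\tau_k}|\le ka$ on $A_k$.

Now reflect $X$ at $\tau_k$. That is, put $X':=\eta\cdot X$, where $\eta_s:=1$ for $s\le\tau_k$ and $\eta_s:=-1$ for $s>\tau_k$. By Lévy's theorem, $X'$ is also a $\mathbb Q$-Brownian motion on $[0,t]$. Build $\tau_j'$, $D'$, $H'$, $M'$ and $\xi'$ from $X'$ by the same formulas as above, using (2.5) for $M'$.

Then $\xi$ and $\xi'$ have the same law under $\mathbb Q$, being the same functional of two Brownian motions on $[0,t]$. The stochastic integral in (2.5) is no exception, as it is in both cases the $L^2(\mathbb Q)$-limit of its left-point Riemann sums. Indeed, its integrand is bounded and, by (2.2), left-continuous at almost every $(\omega,s)$.

On the other hand, the reflection preserves $|X_s-X_{\tau_j}|$ on each interval $[\tau_j,\tau_{j+1}]$. Hence

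$$\tau_j'=\tau_j\ \text{ for all }j,\qquad X'_{\tau_k}=X_{\tau_k},\qquad D'=\eta D.$$

By (2.2), $H'_s=\eta_sH_s$ a.s. for each $s>0$. It follows that $H'\cdot X'=(\eta^2H)\cdot X=H\cdot X$, and (2.5) yields $M'=M$. Since $\eta_t=-1$ on $A_k$, the last factor of $\xi$ changes sign there, while all the other factors stay the same. Thus $\xi'=-\xi$ a.s., and so $\mathbb E_{\mathbb Q}[\xi]=0$. $\square$

PROOF OF THEOREM 1.1. In view of (2.3) and (2.4), it remains to show that $M$ is an $\mathbb F^M$-Brownian motion. Let $0\le s<t$ and let $F$ be a bounded Borel function of $(M_r)_{r\le s}$. By Fubini's theorem,

$$\mathbb E[F(M_t-M_s)]=\mathbb E\Bigl[F\int_s^tH_u\,dB_u\Bigr]+\int_s^t\mathbb E[FH_u\mu_u]\,du.$$

The first term vanishes because $F$ is $\mathcal F_s^B$-measurable, and the second vanishes by Proposition 3.1. So $M$ is a continuous martingale in its natural filtration, and therefore in the usual augmentation $\mathbb F^M$. It starts at $0$ and has quadratic variation $\int_0^tH_u^2\,du=t$. Lévy's theorem completes the proof. $\square$
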